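# The Optimality of Quadrature Formulas Based on Rational Interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the Gaussian formulas for the basis functions $1/(1+t_kx)$ on $[-1,1]$ with all other ways of using $n$ function values, including complex nodes, derivatives and weights of either sign. Every formula is dominated by a rational formula of Gauss type with $n$ nodes, simultaneously for all integrands $1/(1+tx)$ with $|t|<1$, and with constant one. For poles closer to the interval we find the sharp constant. If the weight is positive almost everywhere, this constant drops to one on every compact set once the formula is accurate enough. It follows that in the Hardy spaces of any bounded symmetric domain, of any connectivity, every optimal formula with $n$ large has $n$ nodes in $(-1,1)$ and positive weights. For weights bounded below it is a rational Gaussian formula. Likewise, every best complex rational approximant of large degree to the corresponding Markov function, on any symmetric compact set off the interval, is a multipoint Padé approximant.

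## 1. Introduction

When the integrand in
$$\int_{-1}^1 f(x)\,d\mu(x)$$
has singularities near the interval, it pays to use a formula with $n$ nodes that is exact for the $2n$ functions
$$\frac1{1+t_1x},\ \dots,\ \frac1{1+t_{2n}x}.\tag{1.1}$$
Van Assche and Vanherwegen [23] and Gautschi [13] studied these rational Gaussian formulas and found them very effective when the poles $-1/t_k$ imitate the singularities of $f$. This leaves open whether some other method could do better than the best choice of the $t_k$. We show that, once conjugate complex parameters are admitted, none can.

- Every formula is matched or beaten by a rational formula of Gauss type on all the functions $1/(1+tx)$, $|t|<1$, at once (Theorem 2).
- For weights positive almost everywhere and all sufficiently accurate formulas, the same holds on any compact set of poles, however close to the interval (Theorem 3).
- For such weights and large $n$, the optimal formulas for Hardy classes on an arbitrary bounded symmetric domain are positive (Theorem 4). For weights bounded below, every positive formula with interior nodes is rational Gaussian (Theorem 1).
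- The corresponding statement holds for best rational approximation of Markov functions (Theorem 5).

Throughout, $I=[-1,1]$ and $\Omega=\overline{\mathbb C}\setminus I$. The measure $\mu\ne0$ is finite, positive, supported in $I$ and without atoms, and $w$ is the density of its absolutely continuous part. We write
$$C\alpha(z)=\int\frac{d\alpha(x)}{z-x},\qquad F=C\mu .$$
If $\alpha\neq0$ is a positive measure on $I$, then $C\alpha$ has no zeros in $\mathbb C\setminus I$, and its argument lies in $(-\pi,0)$ in the upper half-plane $\mathbb C_+$. *Symmetric* means invariant under complex conjugation. A function $f$ is *real* if it equals $f^\#(z)=\overline{f(\bar z)}$.

A *formula of length $n$* is a functional
$$Qf=\frac12\sum_j\sum_{i<k_j}\Big(c_{ij}f^{(i)}(z_j)+\overline{c_{ij}}\,f^{(i)}(\bar z_j)\Big),\qquad \sum_jk_j\le n,\tag{1.2}$$
with distinct $z_j$ in the closed upper half-plane. Its nodes are the points $z_j,\bar z_j$. For real $f$ this is the real part of an arbitrary complex formula with $n$ data, and taking the real part never increases the error. A conjugate pair of nodes is counted only once.

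Let $S_Q(z)$ be the value of $Q$ on $x\mapsto1/(z-x)$. The error of $Q$ on $1/(1+tx)$ is then
$$E_Q(t)=z\,\big(F(z)-S_Q(z)\big),\qquad z=-1/t .$$
A formula is *positive* if it is a positive measure on $I$.

### 1.1 Gaussian quadrature

Let $e$ be one of $1,\ 1-x,\ 1+x,\ 1-x^2$, and let $\sigma$ be a finite positive measure on $I$ with infinite support. Denote by $\sigma_n$ the $n$-point Gauss, Radau or Lobatto formula for $\sigma$ whose fixed nodes are the zeros of $e$. It is positive and exact for polynomials of degree less than $2n-\deg e$. Its nodes are the zeros of $ep$, where $p$ is the orthogonal polynomial of degree $n-\deg e$ for $e\sigma$. Applying it to $(T(z)-T(x))/(z-x)$ gives, for polynomials $T$,
$$T\,(C\sigma-C\sigma_n)=C(T\sigma)-C(T\sigma_n),\qquad \deg T\le 2n-\deg e.\tag{1.3}$$

Let $Z\ge0$ on $I$ be a real polynomial of degree at most $2n-\deg e$ such that $\sigma=\mu/Z$ is finite. We call $G=Z\sigma_n$ a *rational formula of Gauss type*, and a *rational Gaussian formula* if $e=1$. Its *poles* are the zeros of $Z$, completed by $\infty$ to $2n-\deg e$ points. Its *parameters* $t_k$ are their negative reciprocals. For $e=1$ and distinct $t_k\in(-1,1)$ this is the Gaussian formula for (1.1) of [23, Theorem 1].

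Taking $T=Z$ and $T=ep^2$ in (1.3) gives the classical identity [15], [21, §6.1]
$$F-S_G=\frac{Z\,C(ep^2\sigma)}{e\,p^2}.\tag{1.4}$$
Thus for $e=1$ the function $S_G$ is a multipoint Padé approximant of $F$.

### 1.2 Optimal quadrature

Bakhvalov [2] and Petras [19] compared the ordinary Gaussian formula with the optimal one for functions analytic in an ellipse, under conditions on the weight. Optimal formulas for Hardy classes of a disc or an ellipse were studied by Loeb and Werner [17], Andersson and Bojanov [1] and Osipenko [18]; see also [4] and the survey [7]. That theory rests on Blaschke products or on total positivity. Total positivity also gives pointwise comparison theorems on the real axis, for monosplines and for Markov functions [8], [6].

Best real rational approximants to $F$ are known to be multipoint Padé approximants for the uniform norm on a real interval [8] and for the $L^2$ norm on a circle [5]. For general symmetric compact sets, the results of Gonchar [14] and of Stahl and Totik [21, Chapter 6] concern $n$th root asymptotics. Horning and Trefethen [16] recently computed formulas from near-best rational approximants on various symmetric contours, and obtained nearly real nodes and nearly positive weights. Theorem 5 proves the exact statement for best approximants. We know of no earlier pointwise domination theorem in the complex plane, and of no exact optimality theorem for general domains.

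Three ideas are borrowed.

- Lemma 1 is a version of the factorization of generalized Nevanlinna functions [10], [11], of which Theorem 1 is a short consequence. Trefethen [22] reports forthcoming work of Horning and Zavalani relating the zeros of $F-S_Q$ to the signs of the weights.
- Section 4 uses the convergence of value distributions, as in Breimesser and Pearson [9] and Remling [20].
- The reduction from algorithms to formulas is the lemma of Smolyak and Bakhvalov [3].

The new ingredients are the inequality of Lemma 3 and its asymptotic improvement in Lemma 4.

## 2. Factorization of the error

In this section we associate a positive formula with an arbitrary one. An extra analytic term $h$ is carried along for use in Section 5.

**Lemma 1.** *Let $Q$ have length $n$. Let $h$ be real and analytic in a symmetric domain $U\subset\mathbb C$ containing $I$ and the nodes, and put $R=F-S_Q-h$. Then*
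$$R=\frac{Z\,C\nu}{P},\tag{2.1}$$
*where $\nu$ is a probability measure on $I$, $Z$ is real and analytic in $U$, and $P=eP_0$ is a real polynomial, such that:*

*(a) $e$ is as in §1.1 and vanishes only at nodes of $Q$; $P_0\ge0$ on $\mathbb R$; and $\deg P_0\le2(n-\deg e)$;*

*(b) $Z\ge0$ on $I$; $Z$ and $P$ have no common zero on $I$; and $P\mu\le Z\nu$.*

*If $U=\mathbb C$ and $h=0$, then $Z$ is a polynomial and $\deg Z\le\deg P$.*

*Proof.* To begin with, let $P$ be the product of the factors $((z-z_j)(z-\bar z_j))^{k_j}$ for $z_j\ne\pm1$ and $(1\mp z)^{2k_j-1}$ for $z_j=\pm1$. Then (a) holds.

Choose finitely supported positive measures $\mu_k\to\mu$ weakly, with atoms in $(-1,1)$ and different from the nodes. The function $R_k=C\mu_k-S_Q-h$ is real and meromorphic in $U$. Let $(a_i,b_i)$ be the maximal subintervals of $(-1,1)$ on which $R_k<0$ apart from finitely many points, and put
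$$\Phi_k(z)=\frac1{z+1}\prod_i\frac{z-a_i}{z-b_i}.$$
The zeros and poles of $\Phi_k$ interlace and $\Phi_k\sim1/z$ at infinity. Hence $\Phi_k=C\nu_k$ for a probability measure $\nu_k$ on $I$. The zeros of $\Phi_k$ are simple and lie in $(-1,1)$, and $R_k/\Phi_k\ge0$ on $I$.

We locate the poles of $R_k/\Phi_k$. At an atom of $\mu_k$ the sign of $R_k$ changes from $-$ to $+$. The atom is therefore one of the $b_i$, and the two poles cancel. A point $a_i\in(-1,1)$ that is not a node must be a zero of $R_k$. So poles occur only at nodes, with order at most $k_j+1\le2k_j$ in $(-1,1)$ and at most $k_j$ elsewhere. Thus $Z_k=PR_k/C\nu_k$ is analytic in $U$ and nonnegative on $I$.

Pass to a subsequence with $\nu_k\to\nu$. Then $Z_k\to Z=PR/C\nu$ locally uniformly in $U\setminus I$, and hence in $U$ by the maximum principle. We have $Z\not\equiv0$, since $F$ is not meromorphic across $I$. Both $PR-C(P\mu)$ and $ZC\nu-C(Z\nu)$ are analytic in $U$, so Stieltjes inversion gives $P\mu=Z\nu$.

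Finally, remove the common zeros of $P$ and $Z$ on $I$ by repeatedly dividing both by $(z-a)^2$, $a\in(-1,1)$, or by $1\mp z$. Division by $1\mp z$ either removes this factor from $e$, or adds it to $e$ and lowers $\deg P_0$ by two. So (a) is preserved. The identity $P\mu=Z\nu$ survives outside a finite set, which $\mu$ does not charge. This gives (b). The last assertion follows from the growth of $PR/C\nu$ at infinity. ∎

Put $\sigma=\mu/Z$. Then $P\sigma\le\nu$, $Z\sigma=\mu$ and $P+Z>0$ on $I$, so $\sigma$ is finite. With $\sigma_n$ and $p$ as in §1.1, define
$$G=Z\sigma_n,\qquad \beta=(\nu-P\sigma)+P\sigma_n,\qquad u=1-\frac{C\beta}{C\nu}.\tag{2.2}$$
We call $G$ the formula *associated* with $(Q,h)$. It is positive and has at most $n$ nodes. The measure $\beta$ is positive, and $u$ is analytic in $\Omega$.

**Lemma 2.** *We have $0\le u\le1$ on $\mathbb R\setminus I$, and*
$$u\,\frac{Z\,C\nu}P=F-S_G-h_G,\qquad h_G(z)=-\int\frac{Z(z)-Z(x)}{z-x}\,d(\sigma-\sigma_n)(x).\tag{2.3}$$
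*These statements use only (a) and (b). If $\beta=0$, then $P$ is a constant multiple of $ep^2$, and $Q=G$ has $n$ distinct nodes with positive weights.*

*Proof.* Using (1.3) with $T=P$ and with $T=ep^2$, we get
$$u=\frac{P\,(C\sigma-C\sigma_n)}{C\nu}=\frac{P_0\,C(ep^2\sigma)}{p^2\,C\nu}.$$
The last expression is nonnegative on $\mathbb R\setminus I$, and so is $1-u=C\beta/C\nu$. Multiplying the middle expression by $ZC\nu/P$ gives $Z(C\sigma-C\sigma_n)$, which is the right side of (2.3).

If $\beta=0$, then $P$ vanishes at the zeros of $p$, and (a) forces $P=\text{const}\cdot ep^2$. By (b), $Z>0$ at all $n$ nodes of $\sigma_n$. Since $u=1$, the rational function $S_Q-S_G=h_G-h$ has no poles. It vanishes at infinity, so $Q=G$. ∎

By (2.1), the left side of (2.3) is $uR$. If $h=0$ and $U=\mathbb C$, then $h_G=0$ by exactness, and $G$ is a rational formula of Gauss type.

For the next theorem we assume
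$$\int\frac{d\mu}{1\pm x}=\infty,\qquad\int\frac{d\mu(x)}{(x-a)^2}=\infty\quad(-1<a<1).\tag{A}$$
This holds whenever $w$ is bounded below on $I$ by a positive constant.

**Theorem 1.** *Under (A), every positive formula with exactly $n$ nodes, all in $(-1,1)$, is the rational Gaussian formula for exactly one symmetric system of $2n$ poles in $\Omega$.*

*Proof.* Let $Q=\sum\lambda_j\delta_{x_j}$ and apply Lemma 1 with $h=0$. Here $e=1$. Since $\sigma$ is finite, (A) forces $Z>0$ on $I$. As $y\downarrow0$,
$$iyR(x_j+iy)\to-\lambda_j<0,\qquad iy\,C\nu(x_j+iy)\to\nu(\{x_j\})\ge0 .$$
Hence $P(x_j)=0$, and $P$ is a multiple of $\prod(z-x_j)^2$.

Put $Q'=Q/Z$. The difference between $R/Z=C\nu/P$ and $C\sigma-CQ'$ is analytic off $I$ and vanishes at infinity. It is also a polynomial divided by $Z$, hence analytic on $I$. So it is zero. Therefore $C\sigma-CQ'=O(z^{-2n-1})$, which says that $Q'=\sigma_n$. By (1.4), the poles are the zeros of $z(F-S_Q)$ in $\Omega$, so they are unique. ∎

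## 3. Properties of the error

Define
$$\kappa(z)=\max_{a\in I}\Big|\frac{1-az}{z-a}\Big|^2,\qquad z\in\mathbb C\setminus I .$$
Then $\kappa=1$ for $|z|\ge1$. In the unit disc $\kappa=\tan^2(\theta/2)$, where $\theta$ is the angle under which $I$ is seen from $z$.

**Lemma 3.** *The function $u$ in (2.2) satisfies $|u|\le\kappa$ on $\mathbb C\setminus I$. If $\beta\ne0$, then $|u(z)|<1$ for all $z\in\Omega$ with $|z|\ge1$.*

*Proof.* We may assume $\beta\ne0$. At real points of $\Omega$ and at infinity we have $0\le u<1$. So fix a nonreal $z$.

Choose $b>0$ and $a\in I$ so that $b\delta_a/|z-x|^2$ has the same mass and barycenter as $\beta/|z-x|^2$. Choose $c_\pm$ so that $(c_+\delta_1+c_-\delta_{-1})/|z-x|^2$ has the same mass and barycenter as $\nu/|z-x|^2$. Since $\nu\ge P\sigma$, the measure $\nu$ is not concentrated on $\{\pm1\}$, and $c_\pm>0$. Because $1/(z-x)=(\bar z-x)/|z-x|^2$,
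$$C\beta(z)=\frac b{z-a},\qquad C\nu(z)=\frac{c_+}{z-1}+\frac{c_-}{z+1}=\frac{c\,(z-d)}{z^2-1},$$
where $c=c_++c_-$ and $d=(c_--c_+)/c\in(-1,1)$.

For $-1<t<1$ the function $x\mapsto|z-x|^2/(1-tx)$ is strictly convex on $I$, since its second derivative is $2|1-tz|^2/(1-tx)^3$. Apply Jensen's inequality, then $u(1/t)\ge0$, and then the bound of a convex function by its chord:
$$\frac b{1-ta}\le\int\frac{d\beta(x)}{1-tx}\le\int\frac{d\nu(x)}{1-tx}<\frac{c\,(1-dt)}{1-t^2}.$$
Take $t=a$, or let $t\to a$ if $a=\pm1$. In both cases
$$\tau=\frac b{c\,(1-ad)}\in(0,1).$$

The identity $(z-a)(z-d)-(1-ad)(z^2-1)=(1-az)(1-dz)$ now gives
$$u(z)=(1-\tau)+\tau\,\frac{1-az}{z-a}\cdot\frac{1-dz}{z-d}.\tag{3.1}$$
Hence $|u(z)|\le\kappa(z)$. For $|z|\ge1$ the product in (3.1) lies in the closed unit disc. It differs from $1$, because $C\beta(z)\ne0$. So $|u(z)|<1$. ∎

**Theorem 2.** *Let $Q$ be a formula of length $n$.*

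*(1) There is a rational formula of Gauss type $G$, with $n$ nodes and all $|t_k|\le1$, such that*
$$|E_G(t)|\le|E_Q(t)|\qquad\text{for all complex }|t|<1 .$$
*Unless $G=Q$, the inequality is strict wherever $E_Q(t)\ne0$. If neither $1$ nor $-1$ is a node of $Q$, then $G$ is Gaussian.*

*(2) Conversely, let $G$ be a rational Gaussian formula with $n$ nodes and parameters $|t_k|\le1$, $t_k\ne\pm1$. If $|E_Q|\le|E_G|$ for $|t|<1$, then $Q=G$.*

*(3) The formula $G$ associated with $(Q,0)$ satisfies $|F-S_G|\le\kappa\,|F-S_Q|$ on all of $\mathbb C\setminus I$.*

*Proof.* Part (3) follows from Lemmas 2 and 3.

(1) Apply Lemma 1 with $h=0$, and put
$$B(z)=\pm\prod_a\frac{1-\bar az}{z-a},\qquad\widetilde Z=BZ,$$
where $a$ runs over the zeros of $Z$ in the open unit disc, with multiplicity. Then $\widetilde Z$ is a real polynomial without zeros in that disc, and $\deg\widetilde Z\le\deg Z$. Choose the sign so that $\widetilde Z>0$ on $(-1,1)$.

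Since $|B|\ge1$ on $I$, we have $\widetilde Z\ge Z$ there, so (a) and (b) hold for $(\nu,P,\widetilde Z)$. Form $G$ and $u$ from this triple. All $n$ weights of $G$ are positive, and (2.3) gives
$$F-S_G=uB\,(F-S_Q).$$
The function $uB$ is analytic in $|z|>1$, infinity included. It is bounded there by one, by Lemma 3, whose proof uses only (a) and (b). If its modulus equals one somewhere, it is constant. As $F$ is not rational, the constant is then $1$, and $G=Q$.

(2) By (1.4), $z(F-S_G)$ vanishes at the $2n$ poles of $G$. The inequality forces $z(F-S_Q)$ to vanish there to at least the same orders. This includes poles on the unit circle, since both functions are meromorphic near them.

By (2.1), $z(F-S_Q)$ has at most $\deg P\le2n-\deg e$ zeros in $\Omega$. Hence $e=1$, and $Z$ is a constant multiple of the polynomial that defines $G$. So $G$ is associated with $(Q,0)$, and $F-S_G=u(F-S_Q)$. Thus $|u|\ge1$ for $|z|>1$. Lemma 3 gives $\beta=0$, and Lemma 2 gives $Q=G$. ∎

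## 4. Asymptotic results

The function $\kappa$ cannot be improved in general (Section 6). We now show that for accurate formulas it can be replaced by one.

Call a compact set $K\subset\Omega$ *good* for $(Q,h)$, with a chosen factorization (2.1), if one of the following holds:

- $\max_K|u|<1$;
- $\beta=0$, and both $(z-1)C\nu(z)$ and $(z+1)C\nu(z)$ have positive real part on $K$.

Every compact $K\subset\Omega$ lying in $|z|\ge1$ is good. This follows from Lemma 3 and the fact that $\operatorname{Re}\,[(z\pm1)/(z-x)]$ is nonnegative on $K$ for $x\in I$, and positive for $-1<x<1$.

We need two facts about a function $f=\exp L$, with $L$ analytic in $\mathbb C_+$ and $|\operatorname{Im}L|\le2\pi$; see [12, Chapters II and III]. Let $\omega_z$ be harmonic measure on $\mathbb R$. First, conjugate harmonic functions have equal variance, so
$$\int\big(\log|f|-\log|f(z)|\big)^2d\omega_z\le4\pi^2.\tag{4.1}$$
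Second, $f$ is outer, so $1-f$ belongs to the Smirnov class. Hence for $c>0$, the function $\log^+(|1-f|/c)$ is at most the Poisson integral of its boundary values.

**Lemma 4.** *Suppose $w>0$ almost everywhere on $I$. Let $(Q_k,h_k)$ be a sequence, with arbitrary lengths, such that $G_k\to\mu$ weakly and $h_{G_k}\to0$ uniformly on $I$. Then every compact $K\subset\Omega$ is good for all large $k$.*

*Proof.* It suffices to find a suitable subsequence of any given subsequence. Since $\beta_k(I)=1-u_k(\infty)\le1$, we may assume $\nu_k\to\nu$ and $\beta_k\to\beta$ weakly. Write
$$f_k=1-u_k=\frac{C\beta_k}{C\nu_k},\qquad s_k=S_{Q_k}+h_k,\qquad g_k=S_{G_k},\qquad\eta_k=h_{G_k}.$$
On $I$ we use boundary values from above. Almost everywhere on $I$, the functions $s_k,g_k,\eta_k$ are real, $\operatorname{Im}F=-\pi w<0$, and by (2.3)
$$u_k\,(F-s_k)=F-g_k-\eta_k.\tag{4.2}$$

**Case (a): $\beta\ne0$.** Put $u=1-C\beta/C\nu$. We show that $|u|\le1$ almost everywhere on $I$. Fix $\gamma\in\mathbb R$ and $0<\delta<1$, and let
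$$A=\{x\in I:\ 2|\operatorname{Re}F-\gamma|\le\delta|\operatorname{Im}F|,\ \ |\operatorname{Im}F|\ge\delta\}.$$
In $\mathbb C_+$ define
$$v_k=1-f_k\,\frac{2(F-\gamma)}{F+g_k-2\gamma}.$$
Then $|\arg(1-v_k)|\le2\pi$, and $v_k\to u$ because $g_k\to F$. By (4.2), almost everywhere on $I$,
$$v_k=\frac{u_k\,(F+s_k-2\gamma)-\eta_k}{F+g_k-2\gamma}.$$

For real $\xi$ we have $F+\xi-2\gamma=(\xi-\overline F)+2(\operatorname{Re}F-\gamma)$ and $|\xi-\overline F|=|F-\xi|\ge|\operatorname{Im}F|$. So on $A$,
$$1-\delta\le\frac{|F+\xi-2\gamma|}{|F-\xi|}\le1+\delta .$$
Use this with $\xi=s_k$ and $\xi=g_k$, together with (4.2). As soon as $|\eta_k|\le\delta^2$, we obtain
$$|v_k|\le c(\delta)=\frac{(1+\delta)^2+\delta}{1-\delta}\qquad\text{almost everywhere on }A .$$

The Poisson bound, the Cauchy–Schwarz inequality and (4.1) now give, for $z\in\mathbb C_+$,
$$\log^+\frac{|v_k(z)|}{c(\delta)}\le\omega_z(\mathbb R\setminus A)^{1/2}\Big(\log2+2\pi+\big|\log|1-v_k(z)|\big|\Big).$$
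Let $k\to\infty$, and then let $z=x+iy$ with $y\downarrow0$. For almost every $x\in A$, the harmonic measure tends to zero, while $1-u=C\beta/C\nu$ has a finite nonzero limit. Hence $|u|\le c(\delta)$ almost everywhere on $A$.

For each $j_0$, the sets $A$ with rational $\gamma$ and $\delta=1/j$, $j\ge j_0$, cover almost all of $I$. Since $c(\delta)\to1$ as $\delta\to0$, we get $|u|\le1$ almost everywhere on $I$.

Also $0\le u\le1$ on $\mathbb R\setminus I$. The Poisson bound and symmetry give $|u|\le1$ in $\Omega$. Since $u(\infty)=1-\beta(I)\in[0,1)$, the inequality is strict. As $u_k\to u$ uniformly on $K$, the set $K$ is good for large $k$.

**Case (b): $\beta=0$.** We first show that $C\nu=(z^2-1)^{-1/2}$. All arguments below are taken in $[-\pi,0]$.

Since $f_k(i)\to0$, (4.1) shows that $u_k\to1$ in measure on $I$. (Terms with $\beta_k=0$ have $u_k=1$.) Moreover $|\eta_k/(F-g_k)|\le|\eta_k|/(\pi w)\to0$ almost everywhere. So by (4.2), $(F-s_k)/(F-g_k)\to1$ in measure. By (2.1), $\arg C\nu_k=\arg(F-s_k)$ almost everywhere on $I$. Therefore
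$$\arg C\nu_k-\arg(F-g_k)\to0\quad\text{in measure on }I.\tag{4.3}$$

For fixed $\zeta\in\mathbb C_+$, the bounded harmonic functions $\arg(g_k-\zeta)$ converge to $\arg(F-\zeta)$ in $\mathbb C_+$. Their boundary values therefore converge in the weak-$*$ sense. On $I$ this remains true when $\zeta$ is a measurable function of $x$ with countably many values.

Choose such a function with $|\zeta-\overline F|\le\delta|\operatorname{Im}F|$. Replacing $\zeta$ by $\overline F$ changes both arguments by at most $\arcsin\delta$. Letting $\delta\to0$, we find that on $I$, in the weak-$*$ sense,
$$\arg(g_k-\overline F)\to\arg(F-\overline F)=-\pi/2 .$$
Since $\arg(F-g_k)=-\pi-\arg(g_k-\overline F)$, (4.3) shows that $\arg C\nu_k\to-\pi/2$ on $I$ in the same sense.

To the left of $I$ this argument equals $-\pi$, and to the right it equals $0$. So $C\nu$ and $(z^2-1)^{-1/2}$ have the same argument in $\mathbb C_+$. Both are asymptotic to $1/z$, so they coincide.

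Now $(z\pm1)/\sqrt{z^2-1}$ has positive real part in $\Omega$. This settles the large $k$ for which $\beta_k=0$. For the others, write $z=(\zeta+1/\zeta)/2$ with $|\zeta|<1$, and $x=\cos\phi$. Then
$$\frac{\sqrt{z^2-1}}{z-x}=\frac12\Big(\frac{1+\zeta e^{i\phi}}{1-\zeta e^{i\phi}}+\frac{1+\zeta e^{-i\phi}}{1-\zeta e^{-i\phi}}\Big)$$
has positive real part. By compactness there are $c_1,c_2>0$ such that, on $K$ and for large $k$,
$$\operatorname{Re}f_k\ge c_1\beta_k(I),\qquad|f_k|\le c_2\beta_k(I).$$
Hence $|u_k|^2\le1-2c_1\beta_k(I)+c_2^2\beta_k(I)^2$. This is less than one when $\beta_k(I)$ is positive and small. ∎

Let $K\subset\mathbb C\setminus I$ be infinite and compact. Let $\|\cdot\|$ be a uniform norm on $K$ with a positive continuous weight, or an $L^q$ norm for a finite measure with support $K$. Weak compactness and the identity theorem show that
$$\|c+C\alpha\|\ge\text{const}\cdot\big(|c|+\alpha(I)\big)\tag{4.4}$$
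for real $c$ and positive measures $\alpha$ on $I$. Consequently $\|F-c_k-C\alpha_k\|\to0$ implies that $c_k\to0$ and $\alpha_k\to\mu$ weakly.

**Theorem 3.** *Suppose $w>0$ almost everywhere, and let $K\subset\mathbb C\setminus I$ be infinite and compact. There is an $\varepsilon>0$ with the following property. If $Q$ has any length $n$ and $\max_K|F-S_Q|\le\varepsilon$, then the associated rational formula of Gauss type $G$, which has at most $n$ nodes, satisfies*
$$|F-S_G|\le|F-S_Q|\qquad\text{at every point of }K .$$
*Unless $G=Q$, the inequality is strict wherever the right side is nonzero.*

*Proof.* It suffices that $K$ be good for $(Q,0)$. If no $\varepsilon$ ensured this, there would be formulas $Q_k$ for which $K$ is not good and $F-S_{Q_k}\to0$ uniformly on $K$. By Theorem 2(3), the same convergence holds for $G_k$. So $G_k\to\mu$ weakly, contrary to Lemma 4. ∎

## 5. Optimal formulas and best approximants

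Let $D\supset I$ be a bounded symmetric domain, with no assumption on its connectivity or its boundary. Consider functions analytic in $D$ outside some compact subset, identified when they agree near $\partial D$. Let $N$ be a seminorm on these functions, with the value $\infty$ allowed, such that
$$N(1)<\infty,\qquad N(f^\#)=N(f),\qquad N(gf)\le N(f)\max_{\partial D}|g|$$
whenever $g$ is analytic in a neighborhood of $\partial D$.

Let $\mathcal H$ consist of the functions analytic in $D$ with $N(f)<\infty$. We assume that its unit ball $\mathcal B$ is locally bounded in $D$. The main examples are the following.

- $H^\infty(D)$, with $N(f)=\limsup_{z\to\partial D}|f(z)|$.
- $H^q(D)$ for $1\le q<\infty$, with $N(f)=\limsup_j\|f\|_{L^q(\omega_j)}$. Here $\omega_j$ are the harmonic measures at $0$ of a symmetric exhaustion of $D$.

Symmetric weights that are positive and continuous on $\overline D$ may be inserted in both.

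An *algorithm* uses $n$ values of $f$ at points of $D$. Successive derivatives at one point count as repeated values. The points may be chosen adaptively, and the output is any function of the data. The error is the supremum over real $f\in\mathcal B$ of the distance between the output and $\int f\,d\mu$. For a formula (1.2) this equals the supremum over all of $\mathcal B$, as one sees by rotating $f$ and replacing it by $(f+f^\#)/2$.

Let $\mathcal E_n$ be the infimum of the errors of all algorithms. Let $\mathcal E_n^+$ be the infimum over positive formulas with at most $n$ nodes. The latter is attained, since a bound on the error bounds the total weight.

**Theorem 4.** *(1) For every $\mu$ and $n$, $\ \mathcal E_n\le\mathcal E_n^+\le\mathcal E_n\max_{\partial D}\kappa$.*

*(2) Suppose that $w>0$ almost everywhere and $n\ge n_0(\mu,D,N)$, or that $D$ contains the open unit disc and $n\geq1$ is arbitrary. Then $\mathcal E_n=\mathcal E_n^+$, and every formula of length $n$ with error $\mathcal E_n$ has $n$ distinct nodes in $(-1,1)$ and positive weights. Under (A), every such formula is a rational Gaussian formula.*

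*Proof.* We first reduce to formulas. Take the points that an algorithm uses for $f=0$. Let $M$ be the subspace of $\mathcal H$ that vanishes at these points and their conjugates, with the corresponding multiplicities. For real $f\in M$, the algorithm cannot distinguish $\pm f$ from $0$. So its error is at least the norm of the integral on $M$.

Extend this functional to $\mathcal H$ with the same norm, and symmetrize the extension. Its difference from the integral vanishes on $M$, so that difference is a formula (1.2). This formula has error no larger than the algorithm.

(1) Let $Q$ have error $\mathcal E$. By the Hahn–Banach theorem and symmetrization, $f\mapsto\int f\,d\mu-Qf$ extends to a functional $\Lambda$ on all $\varphi$ with $N(\varphi)<\infty$, such that
$$|\Lambda\varphi|\le\mathcal E\,N(\varphi),\qquad\Lambda(\varphi^\#)=\overline{\Lambda\varphi}.$$
For $\varphi$ analytic near $\partial D$ we have $|\Lambda\varphi|\le\mathcal E N(1)\max_{\partial D}|\varphi|$. So
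$$h(z)=\Lambda\Big(\zeta\mapsto\frac1{z-\zeta}\Big)$$
is real and analytic in $D$. Put $R=F-S_Q-h$.

Let $\Gamma$ be a cycle in $D$ with index one about $I$ and the nodes, and index zero about the complement of $D$. We claim that
$$\Lambda\varphi=\frac1{2\pi i}\int_\Gamma\varphi R\,dz\tag{5.1}$$
whenever $\varphi$ is analytic in $D\setminus I$ and $N(\varphi)<\infty$.

Write $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is analytic in $D$, and $\varphi_2$ is analytic in $\Omega$ and vanishes at infinity. Near $\partial D$,
$$\varphi_2(\zeta)=\frac1{2\pi i}\int_\Gamma\frac{\varphi(z)}{\zeta-z}\,dz,\qquad\text{so that}\qquad\Lambda\varphi_2=-\frac1{2\pi i}\int_\Gamma\varphi h\,dz .$$
Also $\varphi_1\in\mathcal H$, so $2\pi i\,\Lambda\varphi_1=\int_\Gamma\varphi_1(F-S_Q)\,dz$. Finally $\int_\Gamma\varphi_2(F-S_Q)\,dz=0$, since the integrand is analytic outside $\Gamma$ and is $O(z^{-2})$ at infinity. This proves (5.1).

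Let $G$ be associated with $(Q,h)$, taking $U=D$. By (2.3) and (5.1),
$$\Lambda(uf)=\int f\,d\mu-Gf\quad(f\in\mathcal H),\qquad\Lambda\Big(\zeta\mapsto\frac{u(\zeta)}{x-\zeta}\Big)=h_G(x)\quad(x\in I).\tag{5.2}$$
So the error of $G$ is at most $\mathcal E\max_{\partial D}|u|$, and Lemma 3 gives (1).

(2) If $D$ contains the open unit disc, then $\partial D$ is always good. Suppose instead that $w>0$ almost everywhere. For any sequence of formulas with errors tending to zero, (5.2) and Lemma 3 show that $h_{G_k}\to0$ uniformly on $I$. They also show that $G_k\to\mu$ weakly, because $\mathcal H$ contains the polynomials. By Lemma 4, there is an $\varepsilon>0$ such that $\partial D$ is good whenever $\mathcal E\le\varepsilon$. The ordinary Gaussian formulas converge uniformly on $\mathcal B$, so $\mathcal E_n<\varepsilon$ for $n\ge n_0$.

In both cases (5.2) gives $\mathcal E_n^+=\mathcal E_n$. This number is positive, since no positive formula is exact for all polynomials.

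Let $Q$ be optimal. Then $\max_{\partial D}|u|<1$ is impossible, so $\beta=0$. By Lemma 2, $Q=\sum_{j=1}^n\lambda_j\delta_{x_j}$ with distinct $x_j\in I$ and $\lambda_j>0$.

Suppose that $1$ is a node; the case of $-1$ is the same. Put
$$g(z)=\frac1{(z-1)\,C\nu(z)} .$$
Since $\partial D$ is good, $|1-\epsilon g|\le1-c\epsilon$ on $\partial D$ for some $c>0$ and all small $\epsilon>0$. The function $gR=Z/((z-1)P)$ is real and meromorphic in $D$. Its poles are at the nodes and have order at most two. By (5.1),
$$\Lambda(gf)=\sum_j\big(a_jf(x_j)+b_jf'(x_j)\big)$$
with real $a_j,b_j$. The formula
$$Q_\epsilon f=\sum_j(\lambda_j+\epsilon a_j)\,f(x_j+\epsilon b_j/\lambda_j)$$
therefore satisfies
$$\int f\,d\mu-Q_\epsilon f=\Lambda\big((1-\epsilon g)f\big)+O(\epsilon^2)$$
uniformly on $\mathcal B$. Its error is less than $\mathcal E_n$ for small $\epsilon$, a contradiction. So all nodes lie in $(-1,1)$, and under (A) Theorem 1 applies. ∎

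For $H^q(D)$ with $D$ simply connected, part (2) holds for every $n$. Indeed, a real conformal map takes $D$ onto a disc $|z|<\rho$ with $\rho>1$, and takes $I$ onto itself.

We turn to rational approximation. Let $K\subset\mathbb C\setminus I$ be infinite, compact and symmetric. Let $\|\cdot\|$ be one of the following norms:

- the uniform norm on $K$ with a positive continuous symmetric weight;
- the $L^q$ norm, $1<q<\infty$, of a finite symmetric measure with support $K$.

**Theorem 5.** *Suppose that $w>0$ almost everywhere and $n$ is large enough, or that $K$ lies in $|z|\ge1$ and $n\geq1$ is arbitrary. Then best approximants to $F$ among all complex rational functions of degree at most $n$ exist, and each has the form*
$$r(z)=c+\sum_{j=1}^n\frac{\lambda_j}{z-x_j},\qquad c\in\mathbb R,\quad\lambda_j>0,\quad-1<x_1<\dots<x_n<1 .$$
*Each is a multipoint Padé approximant: there is a polynomial $Z\ge0$ on $I$, of degree at most $2n+1$, such that $p=\prod(x-x_j)$ is the orthogonal polynomial for $\sigma=\mu/Z$ and*
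$$F-r=Z\,C(p^2\sigma)/p^2 .$$
*Under (A), $F-r$ has exactly $2n+1$ zeros in $\Omega$. The same holds in the class of functions vanishing at infinity, with $c=0$ and $\deg Z\le2n$.*

*Proof.* Let $r$ have degree at most $n$ and finite error. Put $r_0=(r+r^\#)/2$ and $R=F-r_0$. Then $\|R\|\le\|F-r\|$. We can write $r_0=S_Q+h$, where $h$ is a real polynomial of degree at most $d$, $Q$ has length $n-d$, and $d\ge0$ is the order of the pole of $r$ at infinity.

Lemma 1, applied with length $n-d$, gives a polynomial $Z$ with
$$\deg Z\le\deg P+d+1\le2n-\deg e+1-d .$$
Form $G$ with $n$ nodes. By the exactness of $\sigma_n$, the function $h_G$ is a constant, and it is zero if $h=0$. So $S_G+h_G$ belongs to the approximating class, and its error is $\|uR\|$.

The set $K$ is good if it lies in $|z|\ge1$. If $w>0$ almost everywhere, then Lemma 3, the remark after (4.4) and Lemma 4 show that $K$ is good whenever $\|R\|$ is small enough. The minimal error tends to zero, as the ordinary Gaussian formulas show. So under either hypothesis we may minimize over the functions $c+S_G$ with $G$ positive. By (4.4) the minimum is attained, and it is nonzero.

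Let $r$ be a best approximant. Then so is $r_0$, and we must have $\beta=0$. By Lemma 2, $r_0$ has $n$ simple poles in $I$ with positive residues.

The endpoints are excluded as before. If $1$ were a pole, then $r_0+\epsilon gR$ would have error at most $(1-c\epsilon)\|R\|$. The function $gR=Z/((z-1)P)$ is rational, has at most double poles at the $x_j$, and is bounded at infinity. It vanishes at infinity if $R$ does. So $r_0+\epsilon gR$ differs on $K$ by $O(\epsilon^2)$ from a member of the class, a contradiction.

Thus $e=1$, and (2.1) with $\nu=P\sigma$ is the asserted formula for $F-r_0$. Under (A) we have $Z>0$ on $I$, which gives the number of zeros.

It remains to show that $r=r_0$. Each $x_j$ is a pole of $r$, so $r$ has no other poles. Hence $r=r_0+iV$ with a real function
$$V=v_0+\sum_j\frac{v_j}{z-x_j}.$$
Both $r_0\pm iV$ are best approximants. For $1<q<\infty$, strict convexity gives $V=0$.

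For the uniform norm we use $|R+iV|^2+|R-iV|^2=2|R|^2+2|V|^2$. It shows that $V$ vanishes on the symmetric set $K_0$ where $R$ attains its norm. If $V\not\equiv0$, then $K_0$ has at most $n$ points. Some real $V_1$ of the same form then interpolates $R$ on $K_0$, and $r_0+\epsilon V_1$ is a better approximant for small $\epsilon>0$. This is impossible. For functions vanishing at infinity, omit $v_0$ and replace $n$ points by $n-1$. ∎

## 6. Examples

For a first example let $d\mu=dx/(\pi\sqrt{1-x^2})$, so that $F=(z^2-1)^{-1/2}$. Consider
$$Qf=\tfrac12\big(f(-x_0)+f(x_0)\big),\qquad0<x_0<1 .$$
Solving $F=S_Q$ shows that the parameters in Theorem 1 are $0,0,\pm t$, with $t^2=(2x_0^2-1)/x_0^4$. By Theorem 2, this formula cannot be improved on $|t|<1$ exactly when $x_0^2\ge\sqrt2-1$. For $x_0=1/2$ we have $t^2=-8$. Reflection gives $t^2=-1/8$, which corresponds to $x_0^2=6\sqrt2-8$. The formula with nodes $\pm0.6966\ldots$ therefore dominates the one with nodes $\pm1/2$ on all the integrands $1/(1+tx)$ with $|t|<1$.

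The second example shows that $\kappa$ is sharp in Theorem 2(3). Let $\mu$ be an even probability measure, let $n=1$, and let $Qf=(f(iL)+f(-iL))/2$. Then $F-S_Q=O(z^{-3})$. The only positive one-point formula whose error is $O(|F-S_Q|)$ near infinity is $G=\delta_0$. Let $L\to\infty$ and $\mu\to(\delta_1+\delta_{-1})/2$. Then
$$\frac{F-S_G}{F-S_Q}\to\frac{z/(z^2-1)-1/z}{z/(z^2-1)}=\frac1{z^2}.$$
At $z=iy$ with $0<|y|<1$, the modulus is $\kappa(iy)$. The other points of the disc are reached by the real Möbius transformations that fix $\pm1$.

Finally, Theorem 5 can fail for small $n$ when $K$ enters the unit disc. Let $K=\{iy:\epsilon\le|y|\le2\epsilon\}$ with the uniform norm, and take $\mu$, with $w>0$, so close to $(\delta_1+\delta_{-1})/2$ that $F=-z+O(\epsilon^3)$ on $K$. A best approximant of degree one then has error $O(\epsilon^3)$. At the points $i\epsilon,-i\epsilon,2i\epsilon$, its first divided differences are $-1+O(\epsilon^2)$ and its second is $O(\epsilon)$. For $c+\lambda/(z-x)$ with $x\in I$, the second divided difference is at least half of the first in modulus. So for small $\epsilon$ no best approximant has this form. Our proof, which uses compactness, gives no estimate of how large $n$ must be.
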